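\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title[Self-catalytic branching random walks]{On self-catalytic critical branching random walks: equilibria and local extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study critical branching random walks on $\Z^d$ whose branching rate at a site is an arbitrary nonzero function, of at most linear growth, of the number of particles there. When the symmetrized walk is recurrent, we prove without any moment assumption that the empty state is the only translation invariant equilibrium. If the walk is also symmetric, or centred with finite variance, it is the only equilibrium of any kind. This answers a question of Birkner and Sun on equilibria of infinite intensity. We also extend their local extinction theorem to systems in which isolated particles do not branch.
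\end{abstract}
\maketitle

\section{Introduction}
The ergodic theory of critical branching systems is well understood when the particles are independent. We start by recalling the picture in low dimensions. Let $S=(S_t)_{t\geq0}$ be a random walk on $\Z^d$ from $0$, with jump rate one and irreducible jump distribution $p$. Put
$$
p_t(x)=\PP(S_t=x),\qquad q_t=\sum_{x\in\Z^d}p_t(x)^2,\qquad G(t)=\int_0^tq_s\,ds.
$$
The symmetrized walk is recurrent exactly when $G(\infty)=\infty$. If $p$ has finite variance, this means $d\leq2$. Suppose that each particle moves like $S$ and, at a constant rate, dies or splits in two with equal probability. Write $\eta_t(x)$ for the number of particles at $x$ at time $t$. When $G(\infty)=\infty$, the system dies out locally:
\begin{equation}\label{ext}
\sup_{x}\E\eta_0(x)<\infty\quad\Longrightarrow\quad\lim_{t\to\infty}\PP(\eta_t(x)>0)=0\ \text{ for all }x.
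\end{equation}
Results of this kind go back to Kallenberg \cite{K77} and Dawson \cite{D77}. They exclude nontrivial equilibria of bounded intensity, but say nothing about a population sustained by rare, very dense regions, for which $\E\eta_0(x)=\infty$. Bramson, Cox and Greven \cite{BCG93} exclude these too, for branching Brownian motion and super-Brownian motion in $d\leq2$ (see \cite{BCG97} for $d\geq3$). Their proof analyses the semilinear equation for the Laplace functional, which is available because different families are independent.

This paper concerns the \emph{self-catalytic} critical branching random walks of \cite{B03,BS19}, where that independence is lost. Particles still move independently, but a site holding $k$ particles has a branching event at rate $b(k)$. The generator is
\begin{align*}
LF(\eta)={}&\sum_{x,y}\eta(x)p(y-x)\big(F(\eta-\delta_x+\delta_y)-F(\eta)\big)\\
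&+\sum_x\frac{b(\eta(x))}2\big(F(\eta+\delta_x)+F(\eta-\delta_x)-2F(\eta)\big).
\end{align*}
Linear $b$ gives independent branching, and $b(k)=\1_{\{k=1\}}$ gives the lonely branching random walks. With $\N=\{0,1,\dots\}$, our standing assumptions are:
\begin{itemize}
\item $p$ is irreducible, $p(0)=0$, and $G(\infty)=\infty$;
\item $b:\N\to[0,\infty)$ is not identically zero, and $b(k)\leq\beta k$ for some $\beta<\infty$.
\end{itemize}
The condition $p(0)=0$ only fixes the unit of time. An \emph{equilibrium} is a probability measure $\nu$ on $\N^{\Z^d}$ such that $\eta_t$ has law $\nu$ for all $t$ when $\eta_0$ does. No moment condition is imposed on $\nu$. Let $\delta_\emptyset$ be the point mass at the empty configuration.

\begin{theorem}\label{main}
\textup{(a)} The only translation invariant equilibrium is $\delta_\emptyset$.

\textup{(b)} If moreover
\begin{equation}\label{centred}
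\limsup_{t\to\infty}\frac1{G(t)}\int_0^tp_s(0)\,ds>0,
\end{equation}
then $\delta_\emptyset$ is the only equilibrium.
\end{theorem}

Three comments are in order. First, Birkner and Sun \cite{BS19} prove \eqref{ext} for self-catalytic systems with $b(1)>0$, under the same assumption on $p$. In \cite[Section 1.1]{BS19} they leave open whether there are equilibria of infinite intensity, that is, whether the theorem of \cite{BCG93} survives the interaction. Theorem \ref{main} answers this question. Condition \eqref{centred} holds for every symmetric $p$, since then $q_s=p_{2s}(0)\leq p_s(0)$. By the local central limit theorem it also holds when $p$ has mean zero and finite variance.

Second, \eqref{centred} cannot simply be dropped from part (b). For independent branching, a drift allows populations with exponential intensity to persist; see Kabluchko \cite{K11}. The same happens here.

\begin{prop}\label{drift}
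Let $d=1$ and $p(1)=1-p(-1)=a\in(1/2,1)$. Then there is an equilibrium with $\E\eta(x)=(a/(1-a))^x$ for all $x\in\Z$.
\end{prop}

A suitable mixture of its translates has infinite mean at every site.

Third, the extinction theorem of \cite{BS19} is obtained by comparison with lonely branching. It does not cover rates such as $b(k)=\1_{\{k=2\}}$, for which a particle needs company in order to branch. We remove this restriction.

\begin{theorem}\label{dieout}
The implication \eqref{ext} holds for all $p$ and $b$ satisfying the standing assumptions.
\end{theorem}

The main work is to exclude translation invariant equilibria of infinite density. Let $X_t$ be the average of $\eta$ around the origin with weights given by $p_t$. In such an equilibrium $X_t\to\infty$, while a second moment bound gives $X_t=o(G(t))$. These averages are linked by a martingale. Since $\log X_t$ grows no faster than $\log G(t)$, there are scales on which this martingale has little quadratic variation, and hence the system branches little. We show that so little branching cannot concentrate the particles on a small set. A positive fraction of sites would then hold of the order of $X_t$ particles, which is impossible for a fixed law $\nu$ as $t\to\infty$.

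We do not know whether \eqref{centred} can be replaced by recurrence of $S$.

\section{Preliminaries}
Convolution on $\Z^d$ is denoted by $*$. For a configuration $\eta$ we write $\eta(B)=\sum_{x\in B}\eta(x)$ and
$$
X_t(x)=(\eta*p_t)(x)=\sum_y\eta(y)p_t(x-y).
$$
Thus $X_t$ is a function of $\eta$ alone; $X'_t$ is the same function of a second configuration $\eta'$. We call $\eta$ \emph{finite} if $\eta(\Z^d)<\infty$, and \emph{admissible} if $X_t(x)<\infty$ for all $t,x$. The symbols $\PP_\eta,\E_\eta$ refer to the process started from $\eta$. The letter $C$ stands for constants that depend only on $d,p,b$ unless other arguments are shown. Finally, we fix $k_0\geq1$ with $b(k_0)>0$.

\subsection{The graphical construction.}
We use a monotone construction of the kind given in \cite[Chapter 2.2]{B03}. For $x,y\in\Z^d$ and $k\geq1$ take the following independent Poisson clocks, said to be based at $x$ and to have index $k$. The jump clock $(x,y,k)$ has rate $p(y-x)$ and moves a particle from $x$ to $y$ if $x$ holds at least $k$ particles. The clocks $(x,k,+)$ and $(x,k,-)$ have rate $b(k)/2$ and respectively add and remove a particle at $x$ if $x$ holds exactly $k$ particles.

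From a finite configuration the total mass is dominated by a Yule process, so there is no explosion. Every clock preserves the order $\eta\leq\eta'$. For arbitrary $\eta$, define $\eta_t$ as the supremum of the processes started from the finite configurations below $\eta$. This gives a monotone Markov flow on $(\N\cup\{\infty\})^{\Z^d}$ which commutes with increasing limits. Its semigroup is denoted by $P_t$. Since the branching is critical,
\begin{equation}\label{mean}
\E_\eta\eta_t(x)=X_t(x).
\end{equation}
Two processes $\eta_t,\eta'_t$ will always be driven by the same clocks.

\begin{lemma}\label{surgery}
Let $\eta,\eta'$ be admissible and let $B$ be finite. Fix a finite sequence of jump clocks $(x,y,k)$ with $x,y\in B$. For all small $t>0$, with positive probability $(\eta_t,\eta_t')$ agrees on $B$ with the pair obtained from $(\eta,\eta')$ by ringing these clocks in order.
\end{lemma}
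\begin{proof}
Let $m$ exceed $\eta(B)$, $\eta'(B)$ and all indices in the sequence. Let $A$ be the event that, among the clocks based in $B$ with index at most $m$, the rings in $[0,t]$ are exactly the given ones. These clocks have finite total rate, so $\PP(A)>0$.

Start from finite configurations below $\eta,\eta'$ that agree with them on $B$. On $A$, nothing else happens in $B$ until a particle enters from outside. Until then the particles outside evolve as a system driven by the clocks based in $B^c$, with removal upon entering $B$. That system is independent of $A$, and its mean is bounded by \eqref{mean}. So the conditional probability of an entrance before time $t$ is at most
$$
\int_0^t\sum_{x\in B}\big((X_s+X'_s)*p\big)(x)\,ds.
$$
As $p_s*p\leq Cp_1$ for $s\leq1/2$, this is below $1/2$ for small $t$. The required event therefore has probability at least $\PP(A)/2$, and this bound passes to the limit.
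\end{proof}

\begin{lemma}\label{cesaro}
Let $\mu:\Z^d\to[0,\infty)$ satisfy $\mu*p=\mu$, and let the $\eta_0(x)$ be independent Poisson variables with means $\mu(x)$. The laws $T^{-1}\int_0^T\PP(\eta_t\in\cdot)\,dt$ are tight on $\N^{\Z^d}$, and every limit point as $T\to\infty$ is an equilibrium with mean at most $\mu$.
\end{lemma}
\begin{proof}
All these laws have mean $\mu$, which gives tightness and the bound on the mean. Let $F$ be bounded and depend only on a finite set $B_0$ of sites. By monotonicity and \eqref{mean},
\begin{equation}\label{local}
|P_tF(\eta)-P_tF(\eta\1_B)|\leq2\|F\|_\infty\sum_{x\in B_0}\sum_{y\notin B}\eta(y)p_t(x-y).
\end{equation}
So $P_tF$ is approximated in $L^1$ by bounded continuous functions, uniformly over laws with mean at most $\mu$. Its integrals therefore converge along any convergent subsequence, and the limit $\nu$ satisfies $\int P_tF\,d\nu=\int F\,d\nu$.
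\end{proof}

\subsection{Two martingales.}
Let $\eta$ be finite, fix $t,z$, and put $h_s(x)=p_{t-s}(z-x)$ for $0\leq s\leq t$. Then $M_s=\sum_xh_s(x)\eta_s(x)$ is a square integrable martingale from $X_t(z)$ to $\eta_t(z)$, with jumps of size at most one. Keeping only the branching events in its predictable quadratic variation, we have
\begin{equation}\label{bracket}
d\langle M\rangle_s\geq\sum_xh_s(x)^2\,b(\eta_s(x))\,ds.
\end{equation}

Next let $H_s(x,x')$ be bounded, symmetric, and space-time harmonic for two independent copies of $S$. If $x_i$ are the positions of the particles at time $s$, then
\begin{equation}\label{pairs}
\sum_{i\neq j}H_s(x_i,x_j)-\int_0^s\sum_xb(\eta_r(x))H_r(x,x)\,dr
\end{equation}
is a martingale. Indeed, a birth at $x$ adds $2\sum_jH_s(x,x_j)$ to the first sum, while a death removes $2\sum_jH_s(x,x_j)-2H_s(x,x)$. The choice $H_s(x,x')=h_s(x)h_s(x')$ gives
\begin{equation}\label{second}
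\E_\eta\eta_t(z)^2\leq X_t(z)^2+X_t(z)+\beta\int_0^t\sum_xX_s(x)p_{t-s}(z-x)^2\,ds.
\end{equation}
By monotone convergence, \eqref{second} holds for all $\eta$.

\subsection{Estimates for the random walk.}
By Parseval's identity, $q_t$ is a mixture of decaying exponentials in $t$. So it is log-convex and decreases to $0$, and $G$ is concave. The Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
\sup_xp_t(x)\leq q_{t/2}.
\end{equation}
We have no local limit theorem for a general $p$. The next lemma takes its place. The use of sumsets in its proof is in the spirit of Hal\'asz \cite{H77}.

\begin{lemma}\label{kernel}
\textup{(a)} There is $\alpha\in(0,1)$ such that $G(nt)\leq Cn^\alpha G(t)$ for all $n,t\geq1$.

\textup{(b)} For $0<t\leq T/2$ and $\theta>0$,
$$
\PP\big(p_t(S_t)<\theta\big)\leq\frac{4t}T\log\frac{q_{T/2}}{q_T}+\frac{2\theta}{q_T}.
$$
\end{lemma}
\begin{proof}
Let $S'$ be an independent copy of $S$ and $q_t(x)=\PP(S_t-S'_t=x)$. Then $q_t(x)\leq q_t(0)=q_t$ and $\sum_xq_s(x)q_t(x)=q_{s+t}$. The set $A_s(\delta)=\{x:q_s(x)\geq(1-\delta)q_s\}$ satisfies, by Markov's inequality,
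\begin{equation}\label{level}
|A_s(\delta)|\leq\frac1{(1-\delta)q_s},\qquad
\PP\big(S_t-S'_t\notin A_s(\delta)\big)\leq\frac1\delta\Big(1-\frac{q_{s+t}}{q_s}\Big).
\end{equation}

(a) Suppose that $q_{2t}>\frac{119}{120}q_t$, and let $A=A_t(1/12)$. By \eqref{level}, $\sum_{x\in A}q_t(x)\geq0.9$, so $|A|\geq0.9/q_t$. Since $2(q_t-q_t(x))=\|p_t-p_t(\cdot+x)\|_2^2$, the triangle inequality gives $A+A\subseteq A_t(1/3)$. Hence $|A+A|\leq1.5/q_t$. But $|A+A|\geq2|A|-1$ in $\Z^d$, so $q_t\geq0.3$.

Therefore $q_{2t}\leq2^{\alpha-1}q_t$ for all large $t$, where $2^{\alpha-1}=119/120$. It follows that $q_{st}\leq Cs^{\alpha-1}q_t$ for $s,t\geq1$. Integrate over $s\in[1,n]$ and use $tq_t\leq G(t)$.

(b) Let $A=A_{T-t}(1/2)$, so that $|A|\leq2/q_T$. By \eqref{level} and log-convexity, some $x_0$ satisfies
$$
\PP(S_t\notin x_0+A)\leq2\log\frac{q_{T-t}}{q_T}\leq\frac{4t}T\log\frac{q_{T/2}}{q_T}.
$$
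The points of $x_0+A$ with $p_t(x)<\theta$ have total mass at most $\theta|A|$.
\end{proof}

\section{A bound valid for every equilibrium.}
\begin{lemma}\label{apriori}
For every equilibrium $\nu$, and all $x\in\Z^d$ and $t,m>0$,
\begin{equation}\label{growth}
\nu\big(X_t(x)>m\big)\leq4\Big(1+\frac{1+2\beta G(t)}m\Big)\,\nu\big(\eta(x)\geq m/2\big).
\end{equation}
In particular, $\nu$-almost every $\eta$ is admissible, and for every $\varepsilon>0$,
\begin{equation}\label{littleo}
\lim_{T\to\infty}\sup_{t\leq T}\nu\big(X_t(x)>\varepsilon G(T)\big)=0.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{second} and \eqref{sup}, $\E_\eta\eta_t(x)^2\leq X_t(x)\big(X_t(x)+1+2\beta G(t)\big)$. If $\eta$ is finite and $X_t(x)>m$, the Paley--Zygmund inequality gives
$$
\PP_\eta\big(\eta_t(x)\geq m/2\big)\geq\frac m{4(m+1+2\beta G(t))}.
$$
By monotonicity this holds for every $\eta$ with $X_t(x)>m$. Integration against $\nu$ yields \eqref{growth}. Letting $m\to\infty$, and using $X_s\leq e^{t-s}X_t$ for $s\leq t$, we get admissibility. The choice $m=\varepsilon G(T)$ gives \eqref{littleo}.
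\end{proof}

\section{Equilibria of finite density.}
\begin{prop}\label{finite}
Let $\nu$ be a translation invariant equilibrium under which $X_t(0)$ is tight as $t\to\infty$. Then $\nu=\delta_\emptyset$.
\end{prop}
\begin{proof}
Let $\eta$ be finite with $X_t(0)<m$. Stop the martingale $M_s=\sum_xp_{t-s}(-x)\eta_s(x)$ when it first reaches $[m,\infty)$. This happens with probability at most $X_t(0)/m$, and the stopped martingale is bounded by $m+1$. So \eqref{bracket} gives
$$
\int_0^t\sum_xp_{t-s}(-x)^2\,\PP_\eta\big(\eta_s(x)=k_0\big)\,ds\leq\frac{(m+1)^2}{b(k_0)}+G(t)\Big(1\wedge\frac{X_t(0)}m\Big).
$$
This inequality is trivial when $X_t(0)\geq m$, and it extends to all $\eta$ by bounded convergence. Integrate against $\nu$ and divide by $G(t)$. Letting $t\to\infty$ and then $m\to\infty$, we obtain $\nu(\eta(0)=k_0)=0$.

From a configuration with at least $k_0$ particles, finitely many jumps lead to one with $\eta(0)=k_0$. By Lemma \ref{surgery} and stationarity, $\nu$-almost every configuration thus has fewer than $k_0$ particles in total. By translation invariance it has none.
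\end{proof}

\section{Weak branching keeps the particles spread out.}
The estimate in this section concerns a deterministic initial configuration. Set
$$
\psi(s)=s-1-\log s,\qquad s>0.
$$
This function is convex and nonnegative, and
\begin{equation}\label{psi}
s\leq2+2\psi(s)\ \text{ for }s>0,\qquad(s-1)^2\leq18\psi(s)\ \text{ for }0<s\leq3.
\end{equation}
Fix $0<2v\leq R$ and $\theta>0$. For an admissible $\eta$ define
\begin{gather*}
h_s(x)=p_{R-s}(-x),\qquad M_s=1+\sum_xh_s(x)\eta_s(x),\\
\Gamma(\eta)=\frac1{M_0}\sum_{x:\,h_0(x)\geq\theta}h_0(x)\eta(x),\qquad
\Delta(\eta)=\E_\eta\psi\Big(\frac{M_{2v}}{M_0}\Big)=\log M_0-\E_\eta\log M_{2v}.
\end{gather*}
Here $\Gamma$ is the share of $M_0$ that comes from sites of weight at least $\theta$, and $\Delta$ measures the fluctuation of $M$ on $[0,2v]$.

\begin{lemma}\label{key}
For every admissible $\eta$ and every $K\geq1$,
\begin{multline}\label{keyineq}
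\frac{\Gamma(\eta)}2\leq\frac1v\int_v^{2v}\sum_xh_u(x)\,\E_\eta\Big[\frac{\eta_u(x)}{M_0}\wedge K\Big]\,du\\
+54\Delta(\eta)+\frac1{K\theta}\Big(q_{v/2}+\frac{72\,G(v)}v\Delta(\eta)\Big).
\end{multline}
\end{lemma}
\begin{proof}
Each term converges when finite configurations increase to $\eta$, by bounded or monotone convergence. So assume that $\eta$ is finite.

Let $\sigma=\inf\{s:M_s\geq2M_0\}$ and $\tau=\sigma\wedge2v$. Since $M_0\geq1$ and the jumps are at most one, $M_\tau\leq3M_0$. The process $\psi(M_s/M_0)$ is a submartingale, so \eqref{psi} gives
\begin{equation}\label{stopped}
\E_\eta\langle M\rangle_\tau=\E_\eta(M_\tau-M_0)^2\leq18\Delta M_0^2,\qquad\PP_\eta(\sigma\leq2v)\leq18\Delta.
\end{equation}

We now follow a subpopulation whose branching is visible in $\langle M\rangle$. At each jump or branching event, choose the particle concerned uniformly among those at the site. At time $0$, colour red the particles at sites with $h_0(x)\geq\theta$. Children inherit the colour of their parent. A red particle loses its colour for good as soon as its position $x$ satisfies $h_s(x)\leq\theta/2$. Let $\xi_s\leq\eta_s$ be the red configuration, and fix $u\in[v,2v]$.

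\emph{First moment.} Put $N_s=\sum_x(h_s(x)-\theta/2)\xi_s(x)$, so that $0\leq N_s\leq M_s$ and $N_0\geq\Gamma M_0/2$. The function $h_s-\theta/2$ is space-time harmonic, and loss of colour only removes nonpositive terms. Hence $N$ is a submartingale. Optional stopping and \eqref{stopped} give
\begin{equation}\label{first}
\frac{\Gamma M_0}2\leq\E_\eta\Big[\sum_xh_u(x)\xi_u(x);\,\sigma>u\Big]+54\Delta M_0.
\end{equation}

\emph{Second moment.} For $s\leq u$ let
$$
H_s(y,y')=\sum_xh_u(x)p_{u-s}(x-y)p_{u-s}(x-y')\leq q_{(u-s)/2}\,h_s(y),
$$
and let $Z_s$ be the sum of $H_s$ over ordered pairs of distinct red particles. Then $Z_u=\sum_xh_u(x)\xi_u(x)(\xi_u(x)-1)$. There are at most $M_0/\theta$ red particles initially, so $Z_0\leq q_{v/2}M_0^2/\theta$.

Loss of colour can only decrease $Z$. By the computation for \eqref{pairs}, the drift of $Z$ is therefore at most
$$
\sum_{y:\,\xi_s(y)>0}b(\eta_s(y))H_s(y,y)\leq\frac2\theta\,q_{(u-s)/2}\sum_yb(\eta_s(y))h_s(y)^2,
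$$
where we used that $h_s(y)>\theta/2$ at red sites. By \eqref{bracket},
$$
\E_\eta[Z_u;\sigma>u]\leq\E_\eta Z_{u\wedge\sigma}\leq\frac{q_{v/2}M_0^2}\theta+\frac2\theta\,\E_\eta\int_0^{u\wedge\sigma}q_{(u-s)/2}\,d\langle M\rangle_s.
$$
Average over $u$, and use $\int_0^{2v}q_{r/2}\,dr=2G(v)$ together with \eqref{stopped}:
\begin{equation}\label{secondred}
\frac1v\int_v^{2v}\E_\eta[Z_u;\sigma>u]\,du\leq\frac{M_0^2}\theta\Big(q_{v/2}+\frac{72\,G(v)}v\Delta\Big).
\end{equation}

Finally, $k\leq k\wedge m+k(k-1)/m$ for $k\in\N$ and $m\geq1$. With $m=KM_0$ this gives
$$
\sum_xh_u(x)\xi_u(x)\leq\sum_xh_u(x)\big(\eta_u(x)\wedge KM_0\big)+\frac{Z_u}{KM_0}.
$$
Insert this in \eqref{first}, average over $u$, apply \eqref{secondred} and divide by $M_0$.
\end{proof}

\section{Equilibria of infinite density.}
\begin{prop}\label{infinite}
There is no translation invariant equilibrium under which $X_t(0)\to\infty$ in probability.
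\end{prop}

Throughout this section, suppose that $\nu$ is such an equilibrium and let $\eta$ have law $\nu$. Write $Y_t=1+X_t$. For a cutoff $\Lambda\geq1$ put
$$
\varphi(t)=\varphi_\Lambda(t)=\E\log\big(Y_t(0)\wedge\Lambda\big)\in[0,\log\Lambda].
$$
If $Y\geq1$ is a finite function of $\eta$, and $\widetilde Y\geq1$ satisfies $\E[\widetilde Y\mid\eta]=Y$, then
\begin{equation}\label{jensen}
\E\big[\psi(\widetilde Y/Y);\,Y\leq\Lambda\big]\leq\E\log(Y\wedge\Lambda)-\E\log(\widetilde Y\wedge\Lambda).
\end{equation}
To see this, condition on $\eta$. On $\{Y\leq\Lambda\}$ use $\E[\psi(\widetilde Y/Y)\mid\eta]=\log Y-\E[\log\widetilde Y\mid\eta]$. On $\{Y>\Lambda\}$ the contribution to the right side is nonnegative. Take $S$ independent of $\eta$. By \eqref{jensen} and translation invariance,
\begin{equation}\label{space}
\E\Big[\psi\Big(\frac{Y_t(-S_s)}{Y_{s+t}(0)}\Big);\,Y_{s+t}(0)\leq\Lambda\Big]\leq\varphi(s+t)-\varphi(t).
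\end{equation}
In particular $\varphi$ is nondecreasing.

\subsection{Choice of scales.}
With $\alpha$ from Lemma \ref{kernel}, fix $\alpha<\gamma<\gamma'<1$ and put $c_1=(1-\gamma/\gamma')/3$. Below, $n$ is a large multiple of $4$, and constants $C$ do not depend on $n$.

\begin{lemma}\label{scales}
For every sufficiently large $n$ there are arbitrarily large $T$, each with a cutoff $\Lambda\geq G(T)$, such that
\begin{equation}\label{good}
\varphi(T)-\varphi(T/n)\leq\min\Big\{\gamma\log n,\ \frac{2nTq_T}{G(T)}\Big\},\qquad q_{T/n^3}\leq n^5q_T.
\end{equation}
\end{lemma}
\begin{proof}
Fix $a\in(1,2)$ with $a\alpha<\gamma$. Let
$$
T_j=n^j,\qquad\kappa_j=\frac{T_jq_{T_j}}{G(T_j)},\qquad\ell_j=\log\frac{G(T_{j+1})}{G(T_j)}.
$$
The monotonicity of $q$ and Lemma \ref{kernel}(a) give
\begin{equation}\label{ell}
\kappa_{j+1}/2\leq\ell_j\leq n\kappa_j,\qquad\ell_j\leq\alpha\log n+C.
\end{equation}
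Fix $j_0\geq4$, take $J>j_0$ large and set $\Lambda=G(T_J)$. As $J\to\infty$, telescoping gives
\begin{gather*}
\sum_{j=j_0}^J\Big(\varphi(T_j)-\varphi(T_{j-1})+\frac{a-1}2\ell_{j-4}\Big)\leq\frac{a+1}2\log\Lambda+O(1),\\
\sum_{j=j_0}^Ja\ell_j\geq a\log\Lambda-O(1).
\end{gather*}
Since $\Lambda\to\infty$, for large $J$ some $j\in[j_0,J]$ satisfies
$$
\varphi(T_j)-\varphi(T_{j-1})+\frac{a-1}2\ell_{j-4}\leq a\ell_j.
$$
Take $T=T_j$. The first assertion follows from \eqref{ell} when $n$ is large. Moreover $\kappa_{j-3}\leq2\ell_{j-4}\leq Cn\kappa_j$. Since $G(T_{j-3})\leq G(T_j)$, this gives $q_{T/n^3}\leq Cn^4q_T\leq n^5q_T$.
\end{proof}

From now on $(T,\Lambda)$ is given by Lemma \ref{scales}, and $o(1)$ refers to $T\to\infty$ with $n$ fixed. By \eqref{littleo},
\begin{equation}\label{cutoff}
\sup_{t\leq T}\nu\big(Y_t(0)>\Lambda\big)=o(1).
\end{equation}
Put
$$
v=T/n^2,\qquad\theta=q_T/n.
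$$
Cutting $[T/n,2T/n]$ into $n/2$ intervals of length $2v$, we find $R\in[T/n+2v,2T/n]$ with
\begin{equation}\label{R}
\varphi(R)-\varphi(R-2v)\leq\min\Big\{\frac{2\log n}n,\ \frac{2nTq_T}{G(T)}\Big\}.
\end{equation}
Likewise $[T/2,T]$ contains $n/4$ nonoverlapping intervals of length $R$. So there is $R'\in[T/2,T-R]$ with
\begin{equation}\label{Rprime}
\varphi(R'+R)-\varphi(R')\leq\frac{4\log n}n.
\end{equation}
Let $M,\Gamma,\Delta$ be as in Section 5, for these values of $R,v,\theta$. Note that $M_0=Y_R(0)$.

\subsection{The contribution of sites of small weight.}
Since we have no control on the moments of $\eta$, very large piles at sites of small weight might account for nearly all of $X_R(0)$. We show that, with probability bounded below, they do not. This is where $\alpha<1$ is used.

\begin{lemma}\label{core}
If $n$ is sufficiently large, then $\E[\Gamma;\,M_0\leq\Lambda]\geq c_1-o(1)$.
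\end{lemma}
\begin{proof}
By Lemma \ref{kernel}(b) and \eqref{good},
\begin{equation}\label{tailmass}
\PP\big(p_R(S_R)<\theta\big)\leq\frac{40\log n+2}n.
\end{equation}
Let $W=\eta*(p_R\1_{\{p_R<\theta\}})$ and $Y=Y_{R+R'}(0)$. With $S$ independent of $\eta$, define
$$
U=\frac{Y_R(-S_{R'})}Y,\qquad U'=\frac{Y_{R'}(-S_R)}Y.
$$
By \eqref{space}, \eqref{good} and \eqref{Rprime},
\begin{equation}\label{UU}
\E[\psi(U);Y\leq\Lambda]\leq\gamma\log n,\qquad\E[\psi(U');Y\leq\Lambda]\leq\frac{4\log n}n.
\end{equation}
Convolution is commutative, so \eqref{psi}, \eqref{tailmass} and \eqref{UU} give
$$
\E\Big[\frac{W(-S_{R'})}Y;\,Y\leq\Lambda\Big]\leq\E\big[U';\,p_R(S_R)<\theta,\ Y\leq\Lambda\big]\leq\frac{C\log n}n.
$$

Suppose that $W(-S_{R'})\geq Y_R(-S_{R'})/4$. Then either $W(-S_{R'})/Y\geq n^{-\gamma'}/4$, or $U<n^{-\gamma'}$. In the latter case $\psi(U)\geq\gamma'\log n-1$. By translation invariance, Markov's inequality and \eqref{cutoff},
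$$
\nu\Big(W(0)\geq\frac{M_0}4\Big)\leq Cn^{\gamma'-1}\log n+\frac{\gamma\log n}{\gamma'\log n-1}+o(1)\leq1-2c_1+o(1)
$$
when $n$ is large. Also $\nu(4\leq M_0\leq\Lambda)=1-o(1)$, because $R\to\infty$. On the event $\{M_0\geq4,\ W(0)<M_0/4\}$ we have $\Gamma=(M_0-1-W(0))/M_0\geq1/2$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{infinite}.}
Fix $n$ large enough for the last two lemmas and such that $108(\log n)/n\leq c_1/8$. Then fix $K\geq1$ with $(n^6+144n^4)/K\leq c_1/8$. We integrate \eqref{keyineq} against $\nu$ over $\{M_0\leq\Lambda\}$.

By stationarity, $M_{2v}$ has the law of $Y_{R-2v}(0)$. So \eqref{jensen} bounds $\E[\Delta;M_0\leq\Lambda]$ by the left side of \eqref{R}. The term $54\Delta$ thus contributes at most $c_1/8$. Further,
$$
\frac{q_{v/2}}\theta\leq n^6,\qquad
\frac{72\,G(v)}{v\theta}\,\E[\Delta;M_0\leq\Lambda]\leq\frac{72n^3G(T)}{Tq_T}\cdot\frac{2nTq_T}{G(T)}=144n^4,
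$$
so the last term of \eqref{keyineq} also contributes at most $c_1/8$.

For the first term, note that $\sum_xh_u(x)=1$ and that $\eta_u(x)$ has the law of $\eta(0)$. For any $m>0$ this term therefore contributes at most
$$
\E\Big[\frac{\eta(0)}m\wedge K\Big]+K\,\nu\big(Y_R(0)<m\big).
$$
This tends to $0$ when $T\to\infty$ and then $m\to\infty$. With Lemma \ref{core} we arrive at $c_1/2\leq c_1/4$, a contradiction. \qed

\begin{remark}
Recurrence helps in Proposition \ref{finite}, but it is the source of the difficulty in Proposition \ref{infinite}. If $G$ were bounded, \eqref{growth} would show at once that $X_t(0)$ is tight.
\end{remark}

\section{Translation invariance.}
\begin{prop}\label{shift}
Under \eqref{centred}, every equilibrium is translation invariant.
\end{prop}

We first show that equilibria are ordered. The argument follows the coupling method of Liggett \cite{L76} (see also Andjel \cite{A82}), with \eqref{littleo} in place of a bound on the mean.

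\begin{lemma}\label{order}
Assume \eqref{centred}, and let $\nu,\nu'$ be equilibria. The pair process $(\eta_t,\eta'_t)$ has an invariant law $\pi$ with marginals $\nu,\nu'$ such that $\pi(\eta\leq\eta'\text{ or }\eta\geq\eta')=1$.
\end{lemma}
\begin{proof}
Start the pair from $\nu\otimes\nu'$, and let $\pi$ be a weak limit point of the time averages of its law. The marginals are fixed, so the integrals of $F(\eta)F'(\eta')$ converge along the subsequence for all bounded measurable $F,F'$. For fixed clocks, $F(\eta_t)F'(\eta'_t)$ is again a product of this form. By dominated convergence, $\pi$ is invariant.

Let $\zeta_t=\eta_t-\eta'_t$, and first take finite initial states. Branching at $y$ leaves $\zeta(y)$ unchanged if $\zeta(y)=0$, and otherwise changes $|\zeta(y)|$ by $\pm1$ at equal rates. A discrepancy that jumps onto one of opposite sign annihilates with it. Therefore
\begin{multline*}
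\frac d{ds}\E|\zeta_s(y)|=\sum_xp(y-x)\E|\zeta_s(x)|-\E|\zeta_s(y)|\\
-2\sum_xp(y-x)\,\E\big[|\zeta_s(x)|;\,\zeta_s(x)\zeta_s(y)<0\big].
\end{multline*}
Duhamel's formula and $\E|\zeta_t(y)|\geq0$ give, for any $x,y$,
$$
2p(y-x)\int_0^tp_{t-s}(0)\,\PP_{\eta,\eta'}\big(\zeta_s(x)\zeta_s(y)<0\big)\,ds\leq X_t(y)+X'_t(y).
$$
This extends to admissible $\eta,\eta'$ by bounded convergence. Integrate it against $\pi$ over $\{X_t(y)+X'_t(y)\leq\varepsilon G(t)\}$. By \eqref{littleo}, as $t\to\infty$,
$$
2p(y-x)\Big(\pi\big(\zeta(x)\zeta(y)<0\big)-o(1)\Big)\int_0^tp_s(0)\,ds\leq\varepsilon G(t).
$$
By \eqref{centred}, $\pi(\zeta(x)\zeta(y)<0)=0$ whenever $p(y-x)>0$.

Suppose now that $\zeta$ takes both signs. Choose a shortest path $x_0,\dots,x_m$ with steps in the support of $p$ and $\zeta(x_0)>0>\zeta(x_m)$. Then $\zeta$ vanishes at its interior points. Suitable jump clocks move one particle of $\eta$, and none of $\eta'$, from $x_0$ to $x_{m-1}$. After these jumps $\zeta(x_{m-1})\zeta(x_m)<0$. By Lemma \ref{surgery} and stationarity, the pairs for which $\zeta$ takes both signs form a $\pi$-null set.
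\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
By ergodic decomposition it suffices to treat an extremal equilibrium $\nu$. Fix $e\in\Z^d$, let $\nu'$ be the law of $\eta(\cdot+e)$ under $\nu$, and take $\pi$ from Lemma \ref{order}. Assume $\pi(\eta\leq\eta')>0$; the other case is symmetric. The set $\{\eta\leq\eta'\}$ is absorbing, so $\pi$ conditioned on it is still invariant. Its marginals are still $\nu$ and $\nu'$, by extremality. We may thus suppose that $\eta\leq\eta'$ almost surely.

Let $u(t,x)=\int(X_t(x)\wedge\Lambda)\,d\nu$, where $\Lambda>0$. By stationarity, \eqref{mean} and Jensen's inequality,
\begin{align}
\int\big((\eta'(x)-\eta(x))\wedge1\big)\,d\pi&\leq\int\big((X'_t(x)-X_t(x))\wedge1\big)\,d\pi\notag\\
&\leq u(t,x+e)-u(t,x)+\nu\big(X_t(x+e)>\Lambda\big).\label{gap}
\end{align}
For $\lambda>0$ define
$$
V(x)=\int_0^\infty\lambda e^{-\lambda t}u(t,x)\,dt\leq\Lambda,\qquad g_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(x)\,dt.
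$$
Concavity gives $u(t+s,\cdot)\geq u(t,\cdot)*p_s$, so $e^{-\lambda s}V(x-S_s)$ is a supermartingale. Stopping it when $x-S$ hits $y$, we get $V(x)\geq V(y)g_\lambda(x-y)/g_\lambda(0)$. Moreover
$$
\sum_zp(z)\big(g_\lambda(0)-g_\lambda(-z)\big)=1-\lambda g_\lambda(0)\leq1,
$$
and each summand is nonnegative. Hence $V(y)-V(y-z)\leq\Lambda/(p(z)g_\lambda(0))$ whenever $p(z)>0$. By irreducibility,
\begin{equation}\label{harnack}
|V(x+e)-V(x)|\leq C(e)\,\Lambda/g_\lambda(0).
\end{equation}

Take $\Lambda=\varepsilon G(1/\lambda)$ and integrate \eqref{gap} against $\lambda e^{-\lambda t}dt$. Since $G$ is concave, $\int_0^\infty\lambda e^{-\lambda t}G(t)\,dt\leq G(1/\lambda)$. So by \eqref{growth} the contribution of the last term of \eqref{gap} vanishes as $\lambda\to0$. Also $g_\lambda(0)\geq\frac13\int_0^{1/\lambda}p_s(0)\,ds$. By \eqref{centred}, the right side of \eqref{harnack} is at most $C(e)\varepsilon$ along a sequence $\lambda\to0$. As $\varepsilon$ is arbitrary, $\eta'(x)=\eta(x)$ almost surely. This holds for every $x$, so $\nu'=\nu$.
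\end{proof}

\section{Proofs of Theorem \ref{main} and Proposition \ref{drift}.}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be a translation invariant equilibrium. Let $\rho(\eta)\in[0,\infty]$ be the upper limit of the averages of $\eta$ over $[-m,m]^d$. By the ergodic theorem, $\rho$ is the conditional mean of $\eta(0)$ given the translation invariant $\sigma$-field $\mathcal I$.

The characteristic function of $S_t$ tends to zero at every nonzero point of the torus. By the spectral theorem, $((\eta\wedge K)*p_t)(0)$ converges in $L^2$ to $\E[\eta(0)\wedge K\mid\mathcal I]$. Letting $K\to\infty$, we see that $X_t(0)\to\infty$ in probability on $\{\rho=\infty\}$, and that $X_t(0)\to\rho$ in $L^1$ on each set $\{\rho\leq m\}$.

Let $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to $\{\rho<\infty\}$ and $\{\rho=\infty\}$. The restriction of $\nu$ to $\{\rho\leq m\}$ is translation invariant with finite mean, and so is its image under $P_t$. That image is therefore carried by $\{\rho<\infty\}$. Hence $\nu_1P_t$ is carried by $\{\rho<\infty\}$. It is also bounded by $\nu$ and has the same mass as $\nu_1$, so $\nu_1P_t=\nu_1$. Thus $\nu_2$ is invariant too, and Proposition \ref{infinite} forces $\nu_2=0$. Proposition \ref{finite} now gives (a). Part (b) follows from (a) and Proposition \ref{shift}.
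\end{proof}

\begin{proof}[Proof of Proposition \ref{drift}]
The measure $\mu(x)=(a/(1-a))^x$ is reversible for $p$. Start from independent Poisson variables with means $\mu$. Reversibility gives $\sum_x\mu(x)p_s(z-x)^2=\mu(z)p_{2s}(0)$. By \eqref{second} and the transience of $S$,
$$
\sup_t\E\eta_t(z)^2\leq\mu(z)^2+2\mu(z)+\beta\mu(z)\int_0^\infty p_{2s}(0)\,ds<\infty.
$$
So the means converge in Lemma \ref{cesaro}, and the equilibria it provides have mean exactly $\mu$.
\end{proof}

\section{Proof of Theorem \ref{dieout}.}
For a function $F$ on finite configurations, put
$$
D_{xy}F(\eta)=F(\eta+\delta_x+\delta_y)-F(\eta+\delta_x)-F(\eta+\delta_y)+F(\eta).
$$
Call $F$ \emph{directionally convex} if $D_{xy}F\geq0$ for all $x,y$. The following lemma is a form of Birkner's comparison theorem \cite[Chapter 2.7]{B03}, a particle analogue of the result of Cox, Fleischmann and Greven \cite{CFG96}. We include a proof.

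\begin{lemma}\label{compare}
Let $b'\leq b$ be a bounded branching rate, possibly zero, with semigroup $P'_t$. If $F$ is bounded and directionally convex, then so is $P'_tF$, and $P_tF\geq P'_tF$.
\end{lemma}
\begin{proof}
Let $D_t(\eta,x,y)=D_{xy}P'_tF(\eta)$. Taking differences in the backward equation gives $\partial_tD_t=\mathcal LD_t+wD_t$, where
$$
w(\eta,x,y)=\tfrac12\1_{\{x=y\}}\big(b'(\eta(x)+2)-2b'(\eta(x)+1)+b'(\eta(x))\big)
$$
and $\mathcal L$ generates the following chain. The particles of $\eta$ and the two marks $x,y$ move as independent walks. A site with $k$ particles and $j\in\{0,1,2\}$ marks gains a particle at rate $b'(k+j)/2$ and loses one at rate $b'(k)/2$. This chain does not explode, and both $w$ and $D_t$ are bounded. The Feynman--Kac formula therefore gives $D_t\geq0$.

Along the process with branching rate $b$, the bounded process $P'_{t-s}F(\eta_s)$ has drift
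$$
\tfrac12\sum_{x:\,\eta_s(x)\geq1}(b-b')(\eta_s(x))\,D_{t-s}(\eta_s-\delta_x,x,x)\geq0.
$$
Comparing its means at $s=0$ and $s=t$ proves the second assertion.
\end{proof}

Let $P^*_t$ be the semigroup for $b_*(k)=b(k_0)\1_{\{k=k_0\}}$, a rate that satisfies the standing assumptions. Let $P^0_t$ be the semigroup without branching. Put $F(\eta)=e^{-\eta(0)}$, which is directionally convex, and $F_u=P^*_uF$. Lemma \ref{compare} gives
\begin{equation}\label{switch}
P_{s+u}F\geq P_sF_u\geq P^0_sF_u,\qquad F_{s+u}\geq P^0_sF_u.
\end{equation}
By monotone convergence these inequalities hold for all configurations.

\emph{Poisson initial states.} Let $f_u(r)$ be the mean of $F_u$ under the product Poisson law of density $r$. It is nonincreasing in $r$. This law is invariant under $P_s^0$, so $f_u(r)$ is nondecreasing in $u$ by \eqref{switch}. Apply Lemma \ref{cesaro} to $b_*$ with $\mu\equiv r$. Every limit point there is a translation invariant equilibrium of finite mean, and so equals $\delta_\emptyset$ by Proposition \ref{finite}. The time averages of $f_u(r)$ thus tend to $1$. By monotonicity in $u$,
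\begin{equation}\label{poisson}
\lim_{u\to\infty}f_u(r)=1\qquad\text{for every }r<\infty.
\end{equation}

\emph{General initial states.} Suppose that $\E\eta_0(x)\leq r_0$ for all $x$, and let $X_s=\eta_0*p_s$. Fix $u$ and a finite set $B$. Given $\eta_0$, run the particles for time $s$ without branching, and restrict the result to $B$. By the standard Poisson approximation for independent trials, its total variation distance from the product Poisson law of density $X_s(0)$ on $B$ is at most
$$
|B|\,q_{s/2}\sum_{x\in B}X_s(x)+\sum_{x\in B}|X_s(x)-X_s(0)|.
$$
The mean of this quantity is at most
$$
r_0|B|^2q_{s/2}+r_0\sum_{x\in B}\|p_s(\cdot+x)-p_s\|_1,
$$
which tends to $0$ as $s\to\infty$ for any irreducible continuous-time walk on $\Z^d$. By \eqref{local}, deleting the particles outside $B$ changes the mean of $F_u$ by at most $2r_0\sum_{x\notin B}p_u(-x)$, for either configuration. Letting $s\to\infty$ and then $B\uparrow\Z^d$, we obtain
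$$
\E P^0_sF_u(\eta_0)-\E f_u\big(X_s(0)\big)\longrightarrow0\qquad\text{as }s\to\infty.
$$
By \eqref{switch} and Markov's inequality, for every $r>r_0$,
$$
\liminf_{t\to\infty}\E e^{-\eta_t(0)}\geq(1-r_0/r)\,f_u(r).
$$
Let $u\to\infty$, using \eqref{poisson}, and then let $r\to\infty$. This proves $\PP(\eta_t(0)>0)\to0$. Other sites follow by translation. \qed

\begin{thebibliography}{99}
\bibitem{A82} E.~D. Andjel, Invariant measures for the zero range process, \emph{Ann. Probab.} \textbf{10} (1982), 525--547.
\bibitem{B03} M. Birkner, \emph{Particle systems with locally dependent branching: long-time behaviour, genealogy and critical parameters}, Ph.D. thesis, Johann Wolfgang Goethe-Universit\"at, Frankfurt am Main, 2003.
\bibitem{BS19} M. Birkner and R. Sun, Low-dimensional lonely branching random walks die out, \emph{Ann. Probab.} \textbf{47} (2019), 774--803; arXiv:1708.06377.
\bibitem{BCG93} M. Bramson, J.~T. Cox and A. Greven, Ergodicity of critical spatial branching processes in low dimensions, \emph{Ann. Probab.} \textbf{21} (1993), 1946--1957.
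\bibitem{BCG97} M. Bramson, J.~T. Cox and A. Greven, Invariant measures of critical spatial branching processes in high dimensions, \emph{Ann. Probab.} \textbf{25} (1997), 56--70.
\bibitem{CFG96} J.~T. Cox, K. Fleischmann and A. Greven, Comparison of interacting diffusions and an application to their ergodic theory, \emph{Probab. Theory Related Fields} \textbf{105} (1996), 513--528.
\bibitem{D77} D.~A. Dawson, The critical measure diffusion process, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{40} (1977), 125--145.
\bibitem{H77} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} \textbf{8} (1977), 197--211.
\bibitem{K11} Z. Kabluchko, Persistence of competing systems of branching random walks, arXiv:1103.5865.
\bibitem{K77} O. Kallenberg, Stability of critical cluster fields, \emph{Math. Nachr.} \textbf{77} (1977), 7--43.
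\bibitem{L76} T.~M. Liggett, Coupling the simple exclusion process, \emph{Ann. Probab.} \textbf{4} (1976), 339--356.
\end{thebibliography}
\end{document}
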